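\documentclass[conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\nn}{\nonumber}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cov}{\mathbf{cov}}
\DeclareMathOperator{\Tr}{\mathbf{Tr}}
\DeclareMathOperator{\diag}{diag}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vhs}{\hat{\mathbf{s}}}
\newcommand{\vby}{\bar{\mathbf{y}}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vze}{\boldsymbol{\zeta}}
\newcommand{\vth}{\boldsymbol{\theta}}
\newcommand{\vsi}{\boldsymbol{\sigma}}
\newcommand{\hS}{\hat{\Sigma}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
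\newcommand{\cT}{\mathcal{T}}

\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{A Short Proof of the Feedback Capacity Formula for Gaussian Channels with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study MIMO Gaussian channels generated by a linear state-space model. Sabag, Kostina and Hassibi expressed their feedback capacity as a convex optimization, provided that the optimizer passes a detectability test. We give a short, self-contained proof of this formula under the same standing assumption and without the test. Earlier achievability proofs fix the gain of the encoder, and must then show that the decoder's Riccati recursion converges to an optimizer. We fix the covariance of the input and its correlation with the state instead. Every feasible point then gives a lower bound on the decoder's error covariance that reproduces itself from one step to the next, so this recursion need not converge. A determinant comparison removes the effect of the initial state. The identity behind the induction also gives the converse, directly for arbitrary codes.
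\end{abstract}

\section{Introduction}
Cover and Pombra \cite{CP} characterized the feedback capacity of additive Gaussian noise channels by a multi-letter formula. For noise with a state-space description, this formula was reduced to a dynamic program in \cite{YKT} and studied as a finite-dimensional problem in \cite{Kim}. Convex formulations followed in \cite{Gattami,RE,SKHmimo}. Sabag, Kostina and Hassibi \cite{SKH} then gave one convex program that covers all of these models. They showed that it is an upper bound, and that it equals the capacity if a pair of matrices built from the optimizer is detectable. Rips and Sabag \cite{RS} extended the upper bound to control costs. Jahangiri and Talebi \cite{JT} proved the bound tight without the detectability condition, under an additional stabilizability assumption on the noise.

The channel in question has input $\vx_i\in\mathbb R^m$, output $\vy_i\in\mathbb R^p$ and hidden state $\vs_i\in\mathbb R^d$, related by
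\begin{align}\label{eq:channel}
\vs_{i+1}&=F\vs_i+G\vx_i+\vw_i\nn\\
\vy_i&=H\vs_i+J\vx_i+\vv_i.
\end{align}
The pairs $(\vw_i,\vv_i)$ are i.i.d. $N(0,\Lambda)$ with $\Lambda=\left(\begin{smallmatrix}W&L\\L^T&V\end{smallmatrix}\right)$, and are independent of $\vs_1\sim N(0,\Sigma_1)$. Colored noise, intersymbol interference and delayed feedback are all instances of \eqref{eq:channel}; see \cite{SKH}.

The known proofs share a plan. The converse maximizes directed information, identifies the form of an optimal policy, runs the decoder's Kalman filter for that policy, and relaxes the resulting recursion. For achievability, one extracts a time-invariant policy from an optimizer and proves that the decoder's error covariance converges to the optimizer's. This needs an optimizer at which a Riccati inequality is tight, and it needs detectability at that optimizer. The proof in \cite{JT} secures both in a perturbed program, and then shows that the perturbation costs little.

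Our contribution is a proof that uses none of these steps. It has three parts.
\begin{enumerate}
\item The main matrix inequality of the program says that one more observation reduces a conditional covariance. It therefore holds for every code, and averaging over time gives the converse.
\item If the input covariance and the input--state correlation are held fixed, the same inequality is an induction step. It yields the rate of \emph{any} feasible point, provided that the encoder is given a suitable random initial state.
\item The encoder can simulate that initial state at a negligible loss in rate.
\end{enumerate}
Beyond these we use only textbook facts about entropy, Gaussian vectors and the Kalman filter. The coding theorem and the one convergence statement we need are proved below.

Several ingredients are borrowed. The time averaging in the converse is from \cite{SKHmimo}, and the form of the input is from \cite{YKT,SKHmimo}. The compact form \eqref{eq:compact} of the constraints appears in \cite{JT,FS}. The closest antecedent of the second part is \cite[Lemma 2]{FS}, which enlarges the error covariance at a fixed input covariance and correlation in order to make the Riccati inequality tight (see also \cite{SKHmimo}). We use this monotonicity along time, and do not need tightness. The third part combines the mixing of input covariances used in concavity proofs \cite{YCY,Kim} with a Gaussian case of Talagrand's transportation inequality \cite{Tal}. The random coding argument is that of \cite{CP}, with Shannon's threshold decoder \cite{Sha}.

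\section{The setting and Preliminaries}
This section fixes the notation and puts the channel in a time-invariant innovations form.

\subsection{The setting and notation}
Logarithms are natural. A message $\mathsf M$ is uniform over $\lceil e^{nR}\rceil$ values and independent of the noise and of $\vs_1$. The input $\vx_i$ is a function of $(\mathsf M,\vy^{i-1})$, and a code must satisfy $\sum_{i=1}^n\E\|\vx_i\|^2\le nP$. The feedback capacity $C_{fb}(P)$ is the supremum of the rates $R$ at which the average probability of decoding $\mathsf M$ incorrectly from $\vy^n$ can be made to vanish as $n\to\infty$.

We write $A^\dagger$, $\rho(A)$ and $\|A\|_F$ for the pseudo-inverse, spectral radius and Frobenius norm. The matrix $\cov(\va|\vb)$ is the covariance of $\va-\E[\va|\vb]$. It is deterministic, and it can only decrease when more is conditioned on. Several arguments before the bar are stacked into one vector. By convexity of the square, for $0<\epsilon<1$,
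\begin{align}\label{eq:split}
\cov(\va+\vb)\preceq\frac{\cov(\va)}{1-\epsilon}+\frac{\cov(\vb)}{\epsilon}.
\end{align}

\subsection{Kalman filter}
The Riccati map of the channel is
\begin{align*}
\phi(X)&=FXF^T+W\\
&\quad-(FXH^T+L)(HXH^T+V)^{-1}(FXH^T+L)^T.
\end{align*}
As in \cite{SKH}, $\Sigma\succeq0$ is the maximal solution of $\phi(\Sigma)=\Sigma$, and
\begin{align*}
\Psi=H\Sigma H^T+V,\qquad K_p=(F\Sigma H^T+L)\Psi^{-1}.
\end{align*}
These definitions presuppose $\Psi\succ0$. Our only assumption is the standing assumption of \cite{SKH}.

\begin{assumption}\label{ass}
Some matrix $K$ satisfies $\rho(F-KH)<1$, that is, $(F,H)$ is detectable. In addition, $\Delta\triangleq\Sigma_1-\Sigma\succeq0$.
\end{assumption}

We start the Kalman filter at its fixed point and leave the excess uncertainty $\Delta$ in the initial state.

\begin{lemma}[Innovations form]\label{lem:innov}
The channel \eqref{eq:channel} can be written as
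\begin{align}\label{eq:innov}
\vhs_{i+1}&=F\vhs_i+G\vx_i+K_p\ve_i\nn\\
\vy_i&=H\vhs_i+J\vx_i+\ve_i,
\end{align}
where $\vhs_1\sim N(0,\Delta)$, the vectors $\ve_i\sim N(0,\Psi)$ and the message are mutually independent.
\end{lemma}
\begin{proof}
Split $\vs_1=\vhs_1+\vsi_1$ into independent Gaussian parts with covariances $\Delta$ and $\Sigma$. Define
\begin{align*}
\ve_i=H\vsi_i+\vv_i,\qquad\vsi_{i+1}=F\vsi_i+\vw_i-K_p\ve_i.
\end{align*}
Then $\vhs_i=\vs_i-\vsi_i$ obeys \eqref{eq:innov}, and the sequence $\{\ve_i\}$ is independent of $(\vhs_1,\mathsf M)$. Suppose that $\vsi_i\sim N(0,\Sigma)$ is independent of $\ve^{i-1}$. Then so is the Gaussian pair $(\vsi_{i+1},\ve_i)$. Moreover, $\cov(\ve_i)=\Psi$, $\E[\vsi_{i+1}\ve_i^T]=F\Sigma H^T+L-K_p\Psi=0$, and $\cov(\vsi_{i+1})=\phi(\Sigma)=\Sigma$. The claim follows by induction.
\end{proof}

We also need \eqref{eq:innov} in block form. Let $\vxi_i=\Psi^{-1/2}\ve_i$, and drop the time index to denote a stack of $n$ vectors. Unrolling \eqref{eq:innov} writes $\vy$ as a causal linear function of $\vx$, plus a linear function of $\vhs_1$, plus $U\vxi$. Here $U$ is block lower triangular with diagonal blocks $\Psi^{1/2}$. Hence
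\begin{align}\label{eq:block}
\vby\triangleq U^{-1}\vy=\cH\vx+\vz,\qquad\vz=\cO\vhs_1+\vxi,
\end{align}
where $\cH$ is block lower triangular, and $\cH,\cO$ do not depend on $\Sigma_1$. The encoder can compute $\vz^{i-1}$ from $(\vx^{i-1},\vy^{i-1})$. Since $(\det U)^2=(\det\Psi)^n$,
\begin{align}\label{eq:white}
\log\det\cov(\vby)=\log\det\cov(\vy)-n\log\det\Psi.
\end{align}

The next lemma is the only place where the maximality of $\Sigma$ is used. It restates the known convergence of the channel's Riccati recursion \cite{SGG}, for which we include the standard monotonicity argument.

\begin{lemma}[Effect of the initial state]\label{lem:g}
For every fixed $X\succeq0$,
\begin{align*}
g_n(X)\triangleq\log\det(I+\cO X\cO^T)=o(n).
\end{align*}
\end{lemma}
\begin{proof}
Run the channel with zero input and $\Sigma_1=\Sigma+X$. The Kalman filter gives $\cov(\vy_i|\vy^{i-1})=H\Sigma_iH^T+V$ with $\Sigma_{i+1}=\phi(\Sigma_i)$. By \eqref{eq:block}--\eqref{eq:white},
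\begin{align*}
g_n(X)=\sum_{i=1}^n\log\frac{\det(H\Sigma_iH^T+V)}{\det\Psi},
\end{align*}
so it suffices to show that $\Sigma_i\to\Sigma$.

For $Y\succeq\Sigma$, completing the square shows that $\phi(Y)$ is the minimum over $K$, in the semidefinite order, of
\begin{align*}
(F-KH)Y(F-KH)^T+N_K,
\end{align*}
where $N_K=(I\ \ {-K})\Lambda(I\ \ {-K})^T$. Thus $\phi$ is monotone on $\{Y\succeq\Sigma\}$ and maps this set into itself. Choose $K$ so that $A=F-KH$ has $\rho(A)<1$, and set $Y_1=\sum_{k\ge0}A^k(\Sigma_1+N_K)(A^k)^T$. Then $Y_1\succeq\Sigma_1$ and $\phi(Y_1)\preceq AY_1A^T+N_K\preceq Y_1$. The iterates $Y_{i+1}=\phi(Y_i)$ therefore decrease and satisfy $Y_i\succeq\Sigma_i\succeq\Sigma$. Their limit is a fixed point above $\Sigma$, so it equals $\Sigma$.
\end{proof}

\section{Feedback Capacity}
We prove the following form of \cite[Theorem 1]{SKH}.

\begin{theorem}[MIMO channels]\label{th:main}
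Under Assumption \ref{ass}, $C_{fb}(P)$ is the optimal value of
\begin{align}\label{eq:main}
&\max_{\Gamma,\Pi,\hS}\ \ \frac12\log\det\Psi_Y-\frac12\log\det\Psi\\
&\ \text{s.t.}\ \begin{pmatrix}\Pi&\Gamma\\\Gamma^T&\hS\end{pmatrix}\succeq0,\ \
\begin{pmatrix}\Omega&K_Y\Psi_Y\\\Psi_YK_Y^T&\Psi_Y\end{pmatrix}\succeq0,\nn\\
&\qquad\Tr(\Pi)\le P,\nn
\end{align}
where
\begin{align*}
\Psi_Y&=H\hS H^T+J\Pi J^T+H\Gamma^TJ^T+J\Gamma H^T+\Psi,\\
\Omega&=F\hS F^T+G\Pi G^T+G\Gamma F^T+F\Gamma^TG^T\\
&\quad+K_p\Psi K_p^T-\hS,\\
K_Y\Psi_Y&=F\hS H^T+F\Gamma^TJ^T+G\Gamma H^T+G\Pi J^T\\
&\quad+K_p\Psi.
\end{align*}
\end{theorem}

It is convenient to collect the variables in one matrix $Q=\left(\begin{smallmatrix}\hS&\Gamma^T\\\Gamma&\Pi\end{smallmatrix}\right)$ and to define
\begin{align*}
\cT(Q)=\begin{pmatrix}F&G\\H&J\end{pmatrix}Q\begin{pmatrix}F&G\\H&J\end{pmatrix}^T
+\begin{pmatrix}K_p\\I\end{pmatrix}\Psi\begin{pmatrix}K_p\\I\end{pmatrix}^T.
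\end{align*}
This map is affine and monotone. Its diagonal blocks are $\Omega+\hS$ and $\Psi_Y$, and its upper right block is $K_Y\Psi_Y$. The constraints in \eqref{eq:main} are therefore
\begin{align}\label{eq:compact}
Q\succeq0,\qquad\Tr(\Pi)\le P,\qquad\cT(Q)\succeq\diag(\hS,0),
\end{align}
and $Q=0$ is feasible. We denote the objective by $f(Q)$. It is continuous, concave and nondecreasing on $\{Q\succeq0\}$.

\subsection{Example: An unknown offset}\label{sec:example}
Take the scalar model $F=H=J=V=1$, $G=W=L=0$. This is a white noise channel with a constant offset $s_1$. Here $\Sigma=K_p=0$ and $\Psi=1$. Since $\Omega=0$, the constraints reduce to $0\le\hS=-\Gamma\le\Pi\le P$, and then $\Psi_Y=1+\Pi-\hS$. The capacity is $\frac12\log(1+P)$ for every $\Sigma_1$.

This channel is covered by \cite{SKH} but not by the assumptions of \cite{JT}, which make $F-K_pH$ stable. It also shows why the initial state needs care. If $\Sigma_1=0$, the state is identically zero, so no input can steer the decoder's error covariance to a feasible $\hS>0$. For this reason we simulate the initial state instead of steering it.

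\subsection{On the detectability condition}
Theorem 1 of \cite{SKH} has the same conclusion as Theorem~\ref{th:main}, with the further hypothesis that $(F+G\Gamma\hS^\dagger,H+J\Gamma\hS^\dagger)$ is detectable at the optimum. It thus follows from Theorem~\ref{th:main}. We show that this hypothesis can be dropped, as \cite{JT} did under stronger assumptions. We do not claim that every optimizer satisfies it. Also, our input law varies with time, so the proof says nothing about the time-invariant policies of \cite{SKH,JT}.

\section{Proof of the main result}
Both directions rest on one identity. For any input to \eqref{eq:innov} with finite second moments, let
\begin{align*}
Q_i=\begin{pmatrix}\hS_i&\Gamma_i^T\\\Gamma_i&\Pi_i\end{pmatrix}\triangleq\cov(\vhs_i,\vx_i|\vy^{i-1}).
\end{align*}
For the inputs we consider, $\ve_i$ is independent of $(\vhs_i,\vx_i,\vy^{i-1})$. Hence \eqref{eq:innov} gives
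\begin{align}\label{eq:key}
\cov(\vhs_{i+1},\vy_i|\vy^{i-1})=\cT(Q_i).
\end{align}

\subsection{Upper bound}
\begin{theorem}[Upper bound]\label{th:UB}
The maximum in \eqref{eq:main} is attained and is at least $C_{fb}(P)$.
\end{theorem}
\begin{proof}
Fix a code of length $n$ and let $\bar Q_n=\frac1n\sum_{i=1}^nQ_i$. Then
\begin{align}\label{eq:info}
I(\mathsf M;\vy^n)&\le I(\mathsf M,\vhs_1;\vy^n)\nn\\
&\stackrel{(a)}=\sum_{i=1}^n\big[h(\vy_i|\vy^{i-1})-h(\ve_i)\big]\nn\\
&\stackrel{(b)}\le\sum_{i=1}^nf(Q_i)\stackrel{(c)}\le nf(\bar Q_n),
\end{align}
where $(a)$ holds because $(\mathsf M,\vhs_1,\vy^{i-1})$ determines $(\vhs_i,\vx_i)$ and is independent of $\ve_i$, $(b)$ is the Gaussian maximum entropy bound with the lower right block of \eqref{eq:key}, and $(c)$ is concavity.

Conditioning on $\vy_i$ as well in \eqref{eq:key} gives
\begin{align*}
\cT(Q_i)\succeq\cov(\vhs_{i+1},\vy_i|\vy^i)=\diag(\hS_{i+1},0).
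\end{align*}
Average over $i$, and use $\hS_1=\Delta$, $\hS_{n+1}\succeq0$ and $\Tr(\Pi_i)\le\E\|\vx_i\|^2$. It follows that $Q=\bar Q_n$ satisfies
\begin{align}\label{eq:relaxed}
Q\succeq0,\quad\Tr(\Pi)\le P,\quad\cT(Q)\succeq\diag(\hS-\tau\Delta,0)
\end{align}
with $\tau=1/n$. For $\tau=0$ these are the constraints \eqref{eq:compact}.

The solutions of \eqref{eq:relaxed} are bounded uniformly in $\tau\in[0,1]$. To see this, choose $K$ and $\epsilon$ so that $A=(F-KH)/\sqrt{1-\epsilon}$ has $\rho(A)<1$. Multiply the last inequality in \eqref{eq:relaxed} by $(I\ \ {-K})$ on the left and by its transpose on the right. Applying \eqref{eq:split} to a random vector with covariance $Q$, we obtain
\begin{align*}
\hS&\preceq A\hS A^T+\epsilon^{-1}(G-KJ)\Pi(G-KJ)^T\\
&\quad+(K_p-K)\Psi(K_p-K)^T+\Delta\\
&\preceq A\hS A^T+cI,
\end{align*}
where $c$ does not depend on $Q$ or $\tau$ because $\Pi\preceq PI$. Iterating gives $\hS\preceq c\sum_{k\ge0}A^k(A^k)^T$. Both diagonal blocks of $Q\succeq0$ are thus bounded, and so is $Q$.

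In particular, the feasible set is compact and the maximum is attained. Given codes of rate $R$ with vanishing error probability, a subsequence of $\bar Q_n$ converges to a feasible $Q$. Fano's inequality and \eqref{eq:info} then give $R\le f(Q)$.
\end{proof}

\subsection{Achievability (Lower bound)}
Fix any $Q=\left(\begin{smallmatrix}\hS&\Gamma^T\\\Gamma&\Pi\end{smallmatrix}\right)$ satisfying \eqref{eq:compact}. All the Gaussian vectors below have zero mean. We first consider an auxiliary channel, namely \eqref{eq:innov} started from a state $\vth\sim N(0,\hS)$ that the input may depend on.

\begin{lemma}[Fixed input covariance]\label{lem:fixed}
For every $n$, there are a strictly block lower triangular matrix $B$ and a Gaussian pair $(\vu,\vth)$, independent of $\vxi\sim N(0,I)$ and with $\cov(\vth)=\hS$, such that $\vx=B\vxi+\vu$ satisfies $\E\|\vx\|^2\le nP$ and
\begin{align*}
\log\det\cov(\cH\vx+\cO\vth+\vxi)\ge2nf(Q).
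\end{align*}
\end{lemma}
\begin{proof}
Run \eqref{eq:innov} from $\vhs_1=\vth$. We choose jointly Gaussian inputs that keep $\hS_i\succeq\hS$, which holds for $i=1$. Suppose that it holds at time $i$. Then $\left(\begin{smallmatrix}\hS_i&\Gamma^T\\\Gamma&\Pi\end{smallmatrix}\right)\succeq Q\succeq0$, so $\Gamma\hS_i^\dagger\hS_i=\Gamma$ and $\Pi\succeq\Gamma\hS_i^\dagger\Gamma^T$. Let
\begin{align*}
\vx_i=\Gamma\hS_i^\dagger\big(\vhs_i-\E[\vhs_i|\vy^{i-1}]\big)+\vm_i,
\end{align*}
with a fresh independent $\vm_i\sim N(0,\Pi-\Gamma\hS_i^\dagger\Gamma^T)$. This input has law $N(0,\Pi)$, is independent of $\vy^{i-1}$, and gives $\Gamma_i=\Gamma$ and $\Pi_i=\Pi$. Hence $Q_i\succeq Q$ and
\begin{align*}
\cT(Q_i)\succeq\cT(Q)\succeq\diag(\hS,0).
\end{align*}
Conditional expectations of Gaussian vectors are linear. By \eqref{eq:key}, there is therefore a matrix $K$ with
\begin{align*}
\hS_{i+1}=(I\ \ {-K})\,\cT(Q_i)\,(I\ \ {-K})^T\succeq\hS,
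\end{align*}
which completes the induction.

Each $\vx_i$ is linear in $(\vth,\vm^i,\vxi^{i-1})$, so $\vx$ has the stated form, and $\E\|\vx\|^2=n\Tr(\Pi)\le nP$. Finally, \eqref{eq:white}, the chain rule and \eqref{eq:key} give
\begin{align*}
\log\det\cov(\vby)=2\sum_{i=1}^nf(Q_i)\ge2nf(Q).\qquad\qedhere
\end{align*}
\end{proof}

We return to the true channel $\vby=\cH\vx+\vz$. Its noise covariance is $Z=I+\cO\Delta\cO^T$, and its initial state is unknown to the encoder.

\begin{lemma}[Simulating the initial state]\label{lem:sim}
Fix $0<\epsilon<1$. For every $n$, there is an input $\vx=B'\vz+\vu'$, with $B'$ strictly block lower triangular and $\vu'$ Gaussian and independent of $\vz$, such that $\E\|\vx\|^2\le(1-\epsilon)nP$ and $Y=\cov(\cH\vx+\vz)$ satisfies
\begin{align*}
\log\det Y\ge2nf(Q)+2np\log(1-\epsilon)-o(n).
\end{align*}
\end{lemma}
\begin{proof}
Let $Z=SS^T$ be the Cholesky factorization, with $S$ lower triangular and $S_{jj}>0$. Then $\vze=S^{-1}\vz$ is $N(0,I)$ and is a causal function of $\vz$. Take $B$ and $(\vu,\vth)$ from Lemma~\ref{lem:fixed}, with $(\vu,\vth)$ independent of $\vz$, and put $\vx^\circ=B\vze+\vu$. The simulated and true outputs for this input are
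\begin{align*}
\va=\cH\vx^\circ+\cO\vth+\vze,\qquad\vb=\cH\vx^\circ+\vz.
\end{align*}
Lemma~\ref{lem:fixed} gives $\log\det\cov(\va)\ge2nf(Q)$. The difference $\va-\vb=\cO\vth+(I-S)\vze$ has covariance $D_1+D_2$, where
\begin{align*}
D_1=\cO\hS\cO^T,\qquad D_2=(I-S)(I-S)^T.
\end{align*}

The matrix $\cov(\vb)$ may be nearly singular, so we mix in the zero input before comparing determinants. Let $\tilde\vx$ have the law of $\vx^\circ$ and be independent of everything else, and set
\begin{align*}
\vx=(1-\epsilon)\vx^\circ+\sqrt{\epsilon(1-\epsilon)}\,\tilde\vx.
\end{align*}
This input has the required form, with $B'=(1-\epsilon)BS^{-1}$. Both its covariance and its cross-covariance with $\vz$ are $1-\epsilon$ times those of $\vx^\circ$. The power bound follows, and so does
\begin{align}\label{eq:mix}
Y=(1-\epsilon)\cov(\vb)+\epsilon Z\succeq\epsilon Z\succeq\epsilon I.
\end{align}
By \eqref{eq:split} and \eqref{eq:mix}, $(1-\epsilon)^2\cov(\va)\preceq Y+(D_1+D_2)/\epsilon$. Consequently,
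\begin{align*}
&2nf(Q)+2np\log(1-\epsilon)\\
&\quad\le\log\det\big(Y+D_1/\epsilon+D_2/\epsilon\big)\\
&\quad\stackrel{(a)}\le\log\det(Y+D_1/\epsilon)+\epsilon^{-2}\Tr(Z^{-1}D_2)\\
&\quad\stackrel{(b)}\le\log\det Y+g_n(\hS/\epsilon^2)+\epsilon^{-2}\|S^{-1}-I\|_F^2.
\end{align*}
Step $(a)$ is the tangent bound $\log\det(X+D)\le\log\det X+\Tr(X^{-1}D)$ at $X=Y+D_1/\epsilon\succeq\epsilon Z$. Step $(b)$ uses $\det(Y+D)=\det Y\det(I+D^{1/2}Y^{-1}D^{1/2})$ with $D=D_1/\epsilon$ and $Y^{-1}\preceq I/\epsilon$.

Finally, $Z\succeq I$ and $1-1/t\le\log t$ give
\begin{align*}
\|S^{-1}-I\|_F^2&=\Tr(Z^{-1})+np-2\sum_{j}\frac1{S_{jj}}\\
&\le2\sum_j\Big(1-\frac1{S_{jj}}\Big)\le\log\det Z=g_n(\Delta).
\end{align*}
Both error terms are $o(n)$ by Lemma~\ref{lem:g}.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:LB}
Every feasible $Q$ satisfies $C_{fb}(P)\ge f(Q)$.
\end{lemma}
\begin{proof}
Let $0<R<f(Q)$, choose $\epsilon$ with $R<f(Q)+p\log(1-\epsilon)$, and take $(B',\vu')$ from Lemma~\ref{lem:sim}. Draw $N=\lceil e^{nR}\rceil$ codewords $\vu'(k)$ independently from the law of $\vu'$. To send message $k$, transmit $\vx=B'\vz+\vu'(k)$. This is possible because the encoder knows $\vz^{i-1}$ at time $i$. The decoder forms
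\begin{align*}
\vby=\cH\vu'(k)+(I+\cH B')\vz.
\end{align*}
Since $\cH B'$ is strictly block lower triangular, the noise in this expression has a covariance with determinant $\det Z=e^{g_n(\Delta)}$. The information density $\imath(\vu';\vby)=\log\frac{p(\vby|\vu')}{p(\vby)}$ of the transmitted codeword is thus
\begin{align*}
\tfrac12\log\det Y-\tfrac12g_n(\Delta)+\tfrac12(\chi_1-\chi_2),
\end{align*}
where each $\chi_j$ is chi-square with $np$ degrees of freedom. Chebyshev's inequality gives $\chi_j/n\to p$ in probability. By Lemmas \ref{lem:g} and \ref{lem:sim}, the density exceeds $\log N+\sqrt n$ with probability tending to one.

The decoder outputs the unique message whose codeword exceeds this threshold, if there is one. Any codeword other than the transmitted one is independent of $\vby$ and has $\E[e^{\imath}]=1$. By Markov's inequality, it exceeds the threshold with probability at most $e^{-\sqrt n}/N$. The error probability $\delta_n$, averaged over codebooks, therefore tends to zero.

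The expected energy of a code, averaged over codebooks, is at most $(1-\epsilon)nP$. By Markov's inequality again, the codebook meets the power constraint with probability at least $\epsilon$. Some codebook that meets it has error probability at most $\delta_n/\epsilon$, so $R$ is achievable.
\end{proof}

Theorem~\ref{th:UB} and Lemma~\ref{lem:LB} together prove Theorem~\ref{th:main}.

\end{document}
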